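\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a popular nonlinear Roth theorem]{A short proof of the popular multidimensional nonlinear Roth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peluse, Prendiville and Shao proved that a subset of the $N\times N$ grid of density $\delta$ contains at least $(\delta^3-\eps)N^2$ triples $(x,y)$, $(x+d,y)$, $(x,y+d^2)$ sharing a single non-zero $d$, once $N$ exceeds $\exp(\eps^{-O(1)})$. We give a short proof with the same bound. It uses no Gowers norms, PET induction, concatenation or degree lowering. These are replaced by the observation that a difference of two squares is an entry in the multiplication table, and that this table has few distinct entries.
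\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL} has been made effective for only a few multidimensional configurations. One of the first was treated by Peluse, Prendiville and Shao \cite{PPS}, using higher-order machinery from \cite{PP}. The purpose of this paper is to prove their theorem by classical Fourier analysis.

\begin{theorem}[Density bound {\cite[Theorem 1.1]{PPS}}]\label{thm:density}
There is an absolute constant $c>0$ such that\footnote{Here $[N]:=\{1,\dots,N\}$. Our notation is listed in Appendix \ref{sec:notation}.} $|A|\ll N^2(\log N)^{-c}$ whenever $N\geq2$ and $A\subset[N]^2$ is free of triples
\[
(x,y),\ (x+d,y),\ (x,y+d^2)\qquad(d\neq0).
\]
\end{theorem}

This is a consequence of the main theorem, which finds one difference $d$ with nearly as many triples as a random set would have.

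\begin{theorem}[Popular difference in two dimensions {\cite[Theorem 1.2]{PPS}}]\label{thm:2D}
For each $0<\eps\leq1/2$ there is $N_0\leq\exp(\eps^{-O(1)})$ with the following property. If $N>N_0$ and $A\subset[N]^2$ has at least $\delta N^2$ elements, then some integer $d\neq0$ satisfies
\[
\#\{(x,y)\in A:(x+d,y),\,(x,y+d^2)\in A\}\geq(\delta^3-\eps)N^2.
\]
\end{theorem}

We work in an arbitrary finite abelian group, so the same proof gives the one-dimensional version, and with it the polylogarithmic bound in the nonlinear Roth theorem \cite{PPlog}.

\begin{theorem}[Popular difference in one dimension {\cite[Theorem 1.3]{PPS}}]\label{thm:1D}
With $\eps$ and $N_0$ as above, if $N>N_0$ and $A\subset[N]$ has at least $\delta N$ elements, then some integer $d\neq0$ satisfies
\[
\#\{x\in A:x+d,\,x+d^2\in A\}\geq(\delta^3-\eps)N.
\]
\end{theorem}

In \cite{PPS} these results are deduced from an inverse theorem. We deduce them from the next statement, which says that the function at the quadratic point can be translated along a long progression with little effect on the count.

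\begin{theorem}[Almost-periodicity]\label{thm:periodic}
For each $0<\eps\leq1/2$ there is an integer $q$ with $\eps^{-1}\leq q\leq\exp(\eps^{-O(1)})$ for which the following holds. Let $\Gamma$ be a finite abelian group, let $u,v\in\Gamma$ and let $f_1,f_2:\Gamma\to[0,1]$. Let $M\in\N$ and let $I\subset[-M,M]$ consist of $M$ consecutive integers. If $n$ is a multiple of $q$ with $|n|\leq M^2/q$, then
\[
\E_{x\in\Gamma}\Bigl|\E_{d\in I}f_1(x+du)\bigl[f_2(x+(d^2+n)v)-f_2(x+d^2v)\bigr]\Bigr|^2\leq\eps^2.
\]
\end{theorem}

The proof has two classical inputs, both stated in \S\ref{sec:classical}: Weyl's inequality for quadratic polynomials, and a weak form of Erd\H{o}s's bound for the multiplication table.

\begin{remark}[A logarithmic saving is enough]
The multiplication table saves only a power of a logarithm. For this reason we do not recover the inverse theorem \cite[Theorem 1.4]{PPS}, whose bounds are all polynomial. Nothing is lost in Theorems \ref{thm:density}--\ref{thm:1D}. Their proofs pass through $\lceil\eps^{-2}\rceil$ scales, and can afford a factor of $\exp(\eps^{-O(1)})$ at each one.
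\end{remark}

\subsection{Previous work}

\subsubsection{Proofs of the density bound}
The argument of \cite{PPS} controls the count by a $U^5$-norm, using PET induction and the concatenation theorem of Peluse and Prendiville \cite{PP}. It then descends to the $U^1$-norm by degree lowering, which involves dual functions, the dual-difference interchange and an analysis of low-rank phases. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} proved a much more general inverse theorem. Guo, Miao and Zhan \cite{GMZ} streamlined its degree-lowering step and extended Theorem \ref{thm:density} to any number of monomials of distinct degrees. Both papers retain PET induction, concatenation and degree lowering. We know of no earlier proof of comparable bounds in the integers that avoids these steps, even for $x,x+d,x+d^2$.

Closer in spirit to our argument are the finite field results of Bourgain and Chang \cite{BC}, Peluse \cite{Pel} and Han, Lacey and Yang \cite{HLY}. These treat three-point configurations by the Cauchy--Schwarz inequality and exponential sum estimates. In particular, we share with \cite{Pel} the plan of reducing to a two-point configuration. In the integers it is the multiplication table that makes such a reduction profitable. The way we play different factorisations of one integer against each other is reminiscent of the Daboussi--K\'atai orthogonality criterion \cite{Kat}.

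\subsubsection{Popular differences}
The ergodic analogue of Theorem \ref{thm:2D} is due to Chu, Frantzikinakis and Host \cite{CFH}. Our last step follows the plan of \cite[\S\S6--7]{PPS}: smooth the set in the vertical direction, choose the scale by an energy argument, and finish with H\"older's inequality. We shorten the energy argument by fixing all the scales in advance and nesting the convolutions, which makes their Fourier multipliers monotone.

\section{An outline of the argument}\label{sec:outline}

This section is informal, and the proofs do not rely on it. Take $\Gamma$ to be a grid, with $u=(1,0)$ and $v=(0,1)$, and let $g$ be the difference between $f_2$ and a vertical translate of $f_2$. We want $\E_{d\in[M]}f_1(x+d,y)g(x,y+d^2)$ to be small in $L^2$. One application of van der Corput's inequality leads to
\begin{equation}\label{eq:sketch}
\E_{j\in[H]}\E_{d\in[M]}\E_{x,y}\,b_j(x+d,y-d^2)\,G_{j(2d+j)}(x,y),
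\end{equation}
where $b_j(x,y)=f_1(x,y)f_1(x+j,y)$ and $G_m(x,y)=g(x,y)g(x,y+m)$.

PET induction would continue differencing at this point. We observe instead that the second factor in \eqref{eq:sketch} sees $(j,d)$ only through the product $m=j(2d+j)$. There are $HM$ pairs $(j,d)$, but only $O(HM(\log H)^{-c})$ products. So if we remove $G$ by applying Cauchy--Schwarz in $(x,y,m)$, the diagonal terms contribute $O((\log H)^{-c})$. The off-diagonal terms are two-point correlations of $b_j$ and $b_{j'}$ along a parabola. On the minor arcs these are controlled by Weyl's inequality.

On the major arcs, the first factor in \eqref{eq:sketch} is nearly constant as $d$ runs through a suitable progression. Since $m$ is linear in $d$, we are then averaging $g$ over a vertical progression. This average is small, because $g$ is a difference of translates.

Two points need care. First, $H$ is exponential in $1/\eps$, so we cannot afford a common multiple of all the denominators $j^2-j'^2$ that arise from Weyl's inequality. We avoid this by comparing three nearby values of $j'$. Secondly, the argument as described handles only translates of size up to about $M$, and we need to reach about $M^2$. Using the shifts $Rj$ in van der Corput's inequality handles translates $R$ times as large. It then suffices to write the translate with two digits, in a base of size about $M$.

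\subsection{Paper organisation}
After recalling the classical inputs in \S\ref{sec:classical}, we prove the minor arc estimate in \S\ref{sec:minor} and Theorem \ref{thm:periodic} in \S\ref{sec:periodic}. Theorems \ref{thm:density}--\ref{thm:1D} follow in \S\ref{sec:popular}.

\section{Weyl sums and the multiplication table}\label{sec:classical}

We use Weyl's inequality in the following standard form; see \cite[Proposition 4.3]{GT}.

\begin{lemma}[Weyl's inequality]\label{lem:weyl}
There is an absolute integer constant $C\geq3$ with the following property. Let $K\geq2$ and $T\geq1$ be integers and let $\theta_1,\theta_2\in\T$. If
\[
\Bigl|\sum_{t\in[T]}e(\theta_1t+\theta_2t^2)\Bigr|\geq T/K,
\]
then some $r\in[K^C]$ satisfies $\tn{r\theta_1}\leq K^C/T$ and $\tn{r\theta_2}\leq K^C/T^2$.
\end{lemma}

The second input goes back to Erd\H{o}s \cite{Erd}, and Ford \cite{Ford} has obtained sharp estimates. Any positive exponent in place of $1/20$ would serve. We recall the usual proof.

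\begin{lemma}[Multiplication table]\label{lem:table}
For integers $X\geq H\geq3$ we have
\[
\#\{jk:j\in[H],\ k\in[X]\}\ll HX(\log H)^{-1/20}.
\]
\end{lemma}

\begin{proof}
Let $\Omega(n)$ count the prime factors of $n$ that are at most $H$, with multiplicity, and put $\lambda:=\log\log H$. If $w$ is completely multiplicative with $0\leq w(p)\leq4/3$ for all primes $p$, then $\sum_{n\leq Y}w(n)\ll\frac{Y}{\log Y}\prod_{p\leq Y}(1-w(p)/p)^{-1}$; see \cite[Theorem 01]{HT}. Together with Mertens' theorem, this gives
\[
\E_{n\in[Y]}z^{\Omega(n)-z\lambda}\ll(\log H)^{z-1-z\log z}\leq(\log H)^{-1/20}\qquad\bigl(Y\geq H,\ z\in\{\tfrac23,\tfrac43\}\bigr).
\]
So only a proportion $O((\log H)^{-1/20})$ of the $n\in[Y]$ fail to satisfy $\frac23\lambda<\Omega(n)<\frac43\lambda$. Since $\Omega(jk)=\Omega(j)+\Omega(k)$, at least one of $j\in[H]$, $k\in[X]$ and $jk\in[HX]$ must fail. Each of these three cases accounts for $O(HX(\log H)^{-1/20})$ products.
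\end{proof}

\section{Almost orthogonality on the minor arcs}\label{sec:minor}

In this section and the next, $H$ is an integer exceeding a large absolute constant. With $C$ as in Lemma \ref{lem:weyl}, set
\begin{equation}\label{eq:KQ}
K:=\lceil(\log H)^2\rceil,\qquad Q:=(K^C)!,\qquad\text{so that}\qquad H^{\log H}\leq Q\leq\exp\bigl((\log H)^{O(1)}\bigr).
\end{equation}
A \emph{window} is an interval $(iK,(i+1)K]$ with $i\geq0$ an integer. The difference of two distinct integers in one window divides $Q$.

Let $M,R\in\N$ with $RH\leq M$, and let $I\subset[-M,M]$ consist of $M$ consecutive integers. For $j\in[H]$ write
\[
I_j:=I\cap(I-Rj),\qquad m_j(d):=j(2d+Rj),\qquad\text{so that}\qquad(d+Rj)^2=d^2+Rm_j(d).
\]
Call $(\alpha,\beta)\in\T^2$ \emph{major} if
\begin{equation}\label{eq:major}
\tn{Q^3\alpha}\leq Q^4/M\qquad\text{and}\qquad\tn{Q^3\beta}\leq Q^4/M^2,
\end{equation}
and \emph{minor} otherwise. Define $V_j=V_j^{\alpha,\beta}:\Z\to\C$ by setting $V_j(m_j(d)):=e(\alpha d+\beta d^2)$ for $d\in I_j$, and $V_j:=0$ elsewhere.

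\begin{lemma}[Almost orthogonality]\label{lem:orth}
There are weights $\omega_1,\dots,\omega_H\geq0$, depending only on $H$ and satisfying $\sum_j\omega_j\ll H$, such that for every minor $(\alpha,\beta)$ and all $c_1,\dots,c_H\in\C$ we have
\[
\sum_m\Bigl|\sum_{j\in[H]}c_jV_j(m)\Bigr|^2\ll M\sum_{j\in[H]}\omega_j|c_j|^2.
\]
\end{lemma}

\begin{proof}
Take $\omega_j:=\sum_{k\mid j}\bigl(\frac1k+\frac1{\log H}\bigr)$, so that $\sum_j\omega_j\leq\sum_{k\leq H}\frac Hk\bigl(\frac1k+\frac1{\log H}\bigr)\ll H$. Write $\gamma(j,j'):=|\sum_mV_j(m)\overline{V_{j'}(m)}|$. On expanding the square and using $2|c_jc_{j'}|\leq|c_j|^2+|c_{j'}|^2$, we see that it suffices to prove
\begin{equation}\label{eq:row}
\sum_{j'\in[H]}\gamma(j,j')\ll M\omega_j\qquad(j\in[H]).
\end{equation}

Fix $j$ and a divisor $k$ of $j$, and consider those $j'\in[H]$ for which $j'/j$ has the form $l/k$ in lowest terms. We index them by $l$, noting that $l\leq H$. The equation $m_j(d)=m_{j'}(d')$ reads $k(2d+Rj)=l(2d'+Rj')$. If it has no solution in $I_j\times I_{j'}$, then $\gamma(j,j')=0$. Otherwise the solutions are $(d_0+lt,d_0'+kt)$ for $t\in[T]$, where $|d_0|,|d_0'|\leq2M$ and $T\leq2M/\max\{k,l\}$. Hence
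\begin{equation}\label{eq:gamma}
\gamma(j,j')=\Bigl|\sum_{t\in[T]}e\Bigl(\bigl[(l-k)\alpha+n_l\beta\bigr]t+(l^2-k^2)\beta t^2\Bigr)\Bigr|\leq\frac{2M}{\max\{k,l\}},
\end{equation}
where $n_l:=2(ld_0-kd_0')$ is an integer with $|n_l|\leq8HM$.

Call $l$ \emph{bad} if $\gamma(j,j')\geq2M/(K\max\{k,l\})$. In that case $\gamma(j,j')\geq T/K$ and $T\geq\gamma(j,j')\geq M/(KH)$. The integer $r$ supplied by Lemma \ref{lem:weyl} divides $Q$, so every bad $l$ satisfies
\begin{equation}\label{eq:bad}
\tn{Q(l^2-k^2)\beta}\leq\frac{QH^{O(1)}}{M^2}\qquad\text{and}\qquad\tn{Q(l-k)\alpha+Qn_l\beta}\leq\frac{QH^{O(1)}}{M}.
\end{equation}

We claim that each window contains at most two bad $l$. Suppose that $l_1<l_2<l_3$ are bad and lie in one window. We have the identity
\[
(l_3-l_2)(l_1^2-k^2)-(l_3-l_1)(l_2^2-k^2)+(l_2-l_1)(l_3^2-k^2)=(l_2-l_1)(l_3-l_1)(l_3-l_2).
\]
The right-hand side lies in $[K^3]$, and so divides $Q$. The first bound in \eqref{eq:bad} therefore gives $\tn{Q^2\beta}\leq Q^2H^{O(1)}/M^2$. Since $|n_l|\leq8HM$, the second now gives $\tn{Q^2(l_i-k)\alpha}\leq Q^2H^{O(1)}/M$ for each $i$. Subtracting the case $i=1$ from the case $i=2$, and using that $l_2-l_1$ divides $Q$, we obtain
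\[
\tn{Q^3\alpha}\leq Q^3H^{O(1)}/M,\qquad\text{as well as}\qquad\tn{Q^3\beta}\leq Q^3H^{O(1)}/M^2.
\]
As $Q\geq H^{\log H}$ and $H$ is large, $(\alpha,\beta)$ is major. This contradiction proves the claim.

We bound separately the $l$ that are not bad, the bad $l$ in the first window, and the bad $l$ in later windows. By \eqref{eq:gamma}, the $j'$ under consideration contribute to \eqref{eq:row} at most
\[
\sum_{l\in[H]}\frac{2M}{Kl}+\frac{4M}{k}+\sum_{i\in[H]}\frac{4M}{iK}\ll\frac Mk+\frac{M}{\log H}.
\]
Summing over the divisors $k$ of $j$ proves \eqref{eq:row}.
\end{proof}

\section{Almost-periodicity in the vertical direction}\label{sec:periodic}

We first prove Theorem \ref{thm:periodic} for a translate consisting of a single digit $s$ with place value $R$. The notation of \S\ref{sec:minor} remains in force.

\begin{lemma}[Translation by one digit]\label{lem:digit}
Let $\Gamma,u,v,f_1,f_2,M,I$ be as in Theorem \ref{thm:periodic}. Suppose that $R\in\N$ and $s\in\Z$ satisfy $R,|s|\leq M/Q^8$, and put $g(x):=f_2(x+2Q^4Rsv)-f_2(x)$. Then
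\[
\E_{x\in\Gamma}\bigl|\E_{d\in I}f_1(x+du)g(x+d^2v)\bigr|^2\ll(\log H)^{-1/40}.
\]
\end{lemma}

\begin{proof}
Note that $|g|\leq1$, $M\geq Q^8$ and $RH\leq M$.

\emph{Differencing.} Let $F_d(x):=f_1(x+du)g(x+d^2v)$ for $d\in I$, and let $F_d:=0$ for other $d$. We have $\sum_dF_d=\sum_d\E_{j\in[H]}F_{d+Rj}$, and at most $2M$ values of $d$ contribute on the right. By Cauchy--Schwarz,
\[
\Bigl\|\sum_dF_d\Bigr\|_2^2\leq2M\sum_d\bigl\|\E_{j\in[H]}F_{d+Rj}\bigr\|_2^2=\frac{2M}{H}\sum_{|j|\leq H}\Bigl(1-\frac{|j|}H\Bigr)\sum_d\E_xF_d(x)F_{d+Rj}(x).
\]
Introduce the real-valued $1$-bounded functions
\[
b_j(x):=(1-j/H)f_1(x)f_1(x+Rju)\qquad\text{and}\qquad G_m(x):=g(x)g(x+Rmv).
\]
Separating the term $j=0$ and pairing $j$ with $-j$, we find that
\begin{equation}\label{eq:vdc}
\|\E_{d\in I}F_d\|_2^2\leq\frac2H+\frac{4S}{HM},\qquad\text{where}\quad S:=\sum_{j\in[H]}\sum_{d\in I_j}\E_xb_j(x+du)G_{m_j(d)}(x+d^2v).
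\end{equation}
For each character $\chi$ of $\Gamma$, define $\alpha_\chi,\beta_\chi\in\T$ by $\chi(-u)=e(\alpha_\chi)$ and $\chi(v)=e(\beta_\chi)$. Parseval's identity gives
\begin{equation}\label{eq:fourier}
S=\sum_\chi\sum_{j\in[H]}\sum_{d\in I_j}\overline{\widehat b_j(\chi)}\,\widehat G_{m_j(d)}(\chi)\,e(\alpha_\chi d+\beta_\chi d^2).
\end{equation}
Split this as $S_{\mathrm{minor}}+S_{\mathrm{major}}$, according to whether $(\alpha_\chi,\beta_\chi)$ is minor or major.

\emph{Minor arcs.} Let $\mathcal T:=\{m_j(d):j\in[H],\ d\in I_j\}$. For $d\in I_j$ we have $|2d+Rj|\leq2M$, so Lemma \ref{lem:table} gives $|\mathcal T|\ll HM(\log H)^{-1/20}$. Grouping terms by the value of $m_j(d)$, we have
\[
S_{\mathrm{minor}}=\sum_{\chi\text{ minor}}\ \sum_{m\in\mathcal T}\widehat G_m(\chi)\sum_{j\in[H]}\overline{\widehat b_j(\chi)}\,V_j^{\alpha_\chi,\beta_\chi}(m).
\]
Apply Cauchy--Schwarz in $(\chi,m)$, then Lemma \ref{lem:orth} for each $\chi$, and then Parseval. This yields
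\begin{equation}\label{eq:minor}
|S_{\mathrm{minor}}|^2\ll\Bigl(\sum_{m\in\mathcal T}\|G_m\|_2^2\Bigr)\Bigl(M\sum_{j\in[H]}\omega_j\|b_j\|_2^2\Bigr)\ll|\mathcal T|\,HM\ll\frac{(HM)^2}{(\log H)^{1/20}}.
\end{equation}

\emph{Major arcs.} Let $L:=\lfloor M/Q^5\rfloor\geq M/(2Q^5)$. Partition each $I_j$ into at most $M/L$ progressions $\{d+Q^3t:0\leq t<L\}$ and a remainder of size at most $Q^3L\leq M/Q$. Along such a progression, the phase $\alpha_\chi d+\beta_\chi d^2$ changes from its initial value by
\[
tQ^3\alpha_\chi+t(2d+Q^3t)Q^3\beta_\chi.
\]
Since $|2d+Q^3t|\leq2M$, \eqref{eq:major} shows that for major $\chi$ this is within $3LQ^4/M\leq3/Q$ of an integer. Also $\sum_\chi|\widehat b_j(\chi)\widehat G_m(\chi)|\leq1$ for all $j$ and $m$. We may therefore discard the remainders and freeze the phase on each progression, changing $S_{\mathrm{major}}$ by $O(HM/Q)$. The progression in $I_j$ starting at $d$ then contributes at most
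\[
\sum_\chi|\widehat b_j(\chi)|\,\Bigl|\sum_{0\leq t<L}\widehat G_{m_j(d)+2jQ^3t}(\chi)\Bigr|\leq\Bigl\|\sum_{0\leq t<L}G_{m_j(d)+2jQ^3t}\Bigr\|_2\leq L\|g_j\|_2,
\]
where $g_j(x):=\E_{0\leq t<L}\,g(x+2jRQ^3tv)$. The last step holds because the function inside the norm is $x\mapsto Lg(x)g_j(x+Rm_j(d)v)$. Consequently
\begin{equation}\label{eq:majorsum}
|S_{\mathrm{major}}|\ll HM\Bigl(Q^{-1}+\bigl(\E_{j\in[H]}\|g_j\|_2^2\bigr)^{1/2}\Bigr).
\end{equation}

It remains to use the definition of $g$. If $\chi(2RQ^3v)=e(\theta)$, then
\[
\widehat g_j(\chi)=\widehat f_2(\chi)\,\bigl(e(Qs\theta)-1\bigr)\,\E_{0\leq t<L}e(jt\theta).
\]
So Parseval gives
\begin{equation}\label{eq:sup}
\E_{j\in[H]}\|g_j\|_2^2\leq\sup_{\theta\in\T}\ |e(Qs\theta)-1|^2\cdot\E_{j\in[H]}\bigl|\E_{0\leq t<L}e(jt\theta)\bigr|^2.
\end{equation}
Fix $\theta$, and suppose first that some window contains two values of $j$ with $\tn{j\theta}\leq K/L$. Their difference divides $Q$, so
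\[
\tn{Qs\theta}\leq2|s|QK/L\leq4K/Q^2\leq1/K,
\]
and the first factor in \eqref{eq:sup} is $O(K^{-2})$. If there is no such window, then all but $\lceil H/K\rceil$ of the $j\in[H]$ have $\tn{j\theta}>K/L$. For these $j$, summing the geometric series gives $|\E_te(jt\theta)|\leq1/K$, so the second factor is $O(1/K)$. In both cases the product is $O(1/K)$. Hence \eqref{eq:majorsum} gives $|S_{\mathrm{major}}|\ll HM/\log H$. Inserting this and \eqref{eq:minor} into \eqref{eq:vdc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Take $H:=\lceil\exp(C'\eps^{-80})\rceil$, with the absolute constant $C'$ so large that the bound in Lemma \ref{lem:digit} is at most $(\eps/2)^2$. Put $q:=4Q^{16}$. By \eqref{eq:KQ} we have $\eps^{-1}\leq q\leq\exp(\eps^{-O(1)})$.

We may assume that $n\neq0$, which forces $M\geq q$. Then $P:=\lfloor M/Q^8\rfloor$ is at least $M/(2Q^8)$, so $P^2\geq M^2/q\geq|n|$. As $2Q^4$ divides $n$, we can write
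\[
n=2Q^4s_1+2Q^4Ps_2\qquad\text{with } s_1,s_2\in\Z \text{ and } |s_1|,|s_2|\leq P.
\]
Apply Lemma \ref{lem:digit} to $f_2$ with $(R,s)=(1,s_1)$, and to $x\mapsto f_2(x+2Q^4s_1v)$ with $(R,s)=(P,s_2)$. The two functions $g$ sum to $f_2(x+nv)-f_2(x)$, so the theorem follows from the triangle inequality in $L^2$.
\end{proof}

\section{Finding a popular difference}\label{sec:popular}

As in \cite{PPS}, the main term $\delta^3$ comes from a well-known inequality. The proof below is the standard one; compare \cite[Lemma 1.6]{Chu}.

\begin{lemma}[Positivity]\label{lem:holder}
Let $X,X',Y,Y'$ be independent random variables taking finitely many values, with $X'$ distributed as $X$ and $Y'$ as $Y$. For any non-negative function $F$ we have
\[
\E\,F(X,Y)F(X',Y)F(X,Y')\geq\bigl(\E\,F(X,Y)\bigr)^3.
\]
\end{lemma}

\begin{proof}
Abbreviate $F(X,Y)$ to $F$, and let $F_1:=\E(F\mid X)$ and $F_2:=\E(F\mid Y)$. The left-hand side equals $\E\,FF_1F_2$. On the event $F>0$ we have $F=(FF_1F_2)^{1/3}(F/F_1)^{1/3}(F/F_2)^{1/3}$. Since $\E(1_{F>0}F/F_i)\leq1$ for $i=1,2$, H\"older's inequality gives the result.
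\end{proof}

\begin{theorem}[Popular differences in a finite abelian group]\label{thm:group}
For each $0<\eps\leq1/2$ there is $Z\leq\exp(\eps^{-O(1)})$ with the following property. Let $\Gamma$ be a finite abelian group, let $u,v\in\Gamma$, let $f:\Gamma\to[0,1]$ and let $D\in\N$. Then there are positive integers $r$ and $M$, with $M\geq D$ and $rM\leq ZD$, such that
\[
\E_{a,b\in[M]}\E_xf(x)f\bigl(x+r(a-b)u\bigr)f\bigl(x+r^2(a-b)^2v\bigr)\geq\bigl(\E_xf(x)\bigr)^3-3\eps.
\]
\end{theorem}

\begin{proof}
Take $q\geq\eps^{-1}\geq2$ from Theorem \ref{thm:periodic}, and set $J:=\lceil\eps^{-2}\rceil$ and $Z:=q^{3J}$. For $0\leq i\leq J$ let $M_i:=q^{3(J-i)}D$. Let $X_0,\dots,X_J$ be independent, with $X_i$ uniform on $\{q^{2i}t:t\in[qM_i^2]\}$. Put $Y_i:=X_i+\dots+X_J$, let $Y_i'$ be an independent copy of $Y_i$, and define $f^{(i)}:\Gamma\to[0,1]$ by
\[
f^{(i)}(x):=\E\,f\bigl(x+(Y_i'-Y_i)v\bigr).
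\]
The Fourier transform of $f^{(i)}$ is $\widehat f(\chi)\prod_{k=i}^J|\E\,\chi(X_kv)|^2$. For fixed $\chi$ these products lie in $[0,1]$ and are non-decreasing in $i$, so the squares of their successive differences sum to at most $1$. By Parseval, $\sum_{i<J}\|f^{(i+1)}-f^{(i)}\|_2^2\leq1$. We may therefore fix $i<J$ with
\begin{equation}\label{eq:energy}
\|f^{(i+1)}-f^{(i)}\|_2\leq\eps.
\end{equation}
Let $r:=q^i$ and $M:=M_i$, so that $M\geq D$ and $rM\leq ZD$. For $h:\Gamma\to\R$ write
\[
\Lambda(h):=\E_{a,b\in[M]}\E_xf(x)f\bigl(x+r(a-b)u\bigr)h\bigl(x+r^2(a-b)^2v\bigr).
\]
We modify $\Lambda(f)$ three times, losing at most $\eps$ each time.

First, every value of $Y_{i+1}'-Y_{i+1}$ has the form $r^2n$, where $q$ divides $n$ and
\[
|n|\leq\sum_{k\geq1}q^{2k}\cdot q\,(q^{-3k}M)^2=\frac{qM^2}{q^4-1}\leq\frac{M^2}q.
\]
For each such $n$ and each $b\in[M]$, apply Theorem \ref{thm:periodic} with $f_1=f_2=f$, with $I=[M]-b$, and with $(ru,r^2v)$ in place of $(u,v)$. Using Cauchy--Schwarz in $x$ and averaging over $n$ and $b$, we get $|\Lambda(f)-\Lambda(f^{(i+1)})|\leq\eps$.

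Secondly, \eqref{eq:energy} gives $|\Lambda(f^{(i+1)})-\Lambda(f^{(i)})|\leq\eps$.

Thirdly, $X_i$ is uniform on a progression of common difference $r^2$ and length $qM^2$. So for $|d|\leq M$ we have $|f^{(i)}(x+r^2d^2v)-f^{(i)}(x)|\leq d^2/(qM^2)\leq\eps$. Combining the three steps,
\[
\Lambda(f)+3\eps\geq\E_{a,b\in[M]}\E_xf(x)f\bigl(x+r(a-b)u\bigr)f^{(i)}(x).
\]

Expand $f^{(i)}$ and substitute $x\mapsto x+rbu+Y_iv$. With $F_x(b,y):=f(x+rbu+yv)$, the right-hand side becomes
\[
\E_x\,\E\,F_x(b,Y_i)F_x(a,Y_i)F_x(b,Y_i')\geq\E_x\bigl(\E\,F_x(b,Y_i)\bigr)^3\geq\bigl(\E_xf(x)\bigr)^3.
\]
Here the inner expectation is over $a,b,Y_i,Y_i'$, and the two inequalities are Lemma \ref{lem:holder} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2D} and \ref{thm:1D}]
For Theorem \ref{thm:2D}, identify $[N]^2$ with $\Gamma=(\Z/N\Z)^2$ and take $u=(1,0)$, $v=(0,1)$. For Theorem \ref{thm:1D}, identify $[N]$ with $\Gamma=\Z/N\Z$ and take $u=v=1$. Apply Theorem \ref{thm:group} with $f=1_A$ and $D=\lceil1/\eps\rceil$. The terms with $a=b$ contribute at most $1/M\leq\eps$. Hence some $d=r(a-b)$ with $0<|d|\leq ZD$ satisfies
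\[
\E_x1_A(x)1_A(x+du)1_A(x+d^2v)\geq\delta^3-4\eps.
\]
The configuration wraps around modulo $N$ for a proportion at most $(|d|+d^2)/N$ of the $x\in\Gamma$. This is at most $\eps$ once $N>2(ZD)^2/\eps$, a threshold of size $\exp(\eps^{-O(1)})$. Every other $x$ counted above gives a configuration in the integers. Running the argument with $\eps/5$ in place of $\eps$ proves both theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume that $\delta:=|A|/N^2$ is positive. The conclusion of Theorem \ref{thm:2D} fails for $\eps=\delta^3/2$, so $\log N\leq(2/\delta^3)^{O(1)}$. This rearranges to $\delta\ll(\log N)^{-c}$.
\end{proof}

\begin{remark}[Rectangular grids]
Theorem \ref{thm:group} also contains the averaged statement \cite[Theorem 7.1]{PPS}. Let $A\subset[N_1]\times[N_2]$ have density at least $\delta$, where $N_1\geq N_2^{1/2}\geq Z/\eps$. Take $\Gamma=\Z/N_1\Z\times\Z/N_2\Z$ and $D=\lfloor\eps N_2^{1/2}/Z\rfloor$. Then $r\leq Z$ and $M\geq\eps N_2^{1/2}/(2Z)$, and wrapping around affects a proportion at most $2\eps$ of the points. So, on average over $a,b\in[M]$, the set $A$ contains at least $(\delta^3-5\eps)N_1N_2$ triples with $d=r(a-b)$.
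\end{remark}

\appendix

\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $\T=\R/\Z$. For $\theta\in\T$ we put $e(\theta)=e^{2\pi i\theta}$, and $\tn{\theta}$ is the distance from $\theta$ to $0$. A function is $1$-bounded if its values lie in the closed unit disc. The symbol $\E$ with a subscript is a uniform average over a finite set, and without one it is the expectation of a random variable. Unrestricted sums over $d$ or $m$ run over $\Z$.

For a finite abelian group $\Gamma$ we abbreviate $\E_{x\in\Gamma}$ to $\E_x$. Given $f:\Gamma\to\C$ and a character $\chi$, we set $\|f\|_2^2=\E_x|f(x)|^2$ and $\widehat f(\chi)=\E_xf(x)\overline{\chi(x)}$. Parseval's identity then reads $\E_xf(x)\overline{g(x)}=\sum_\chi\widehat f(\chi)\overline{\widehat g(\chi)}$.

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most an absolute constant times $Y$. In particular, no implied constant depends on $\Gamma$, $u$, $v$, $H$, $M$ or $R$.

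\end{document}
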